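# Provable CLuP guarantees for the SK model: a hidden convexity of the loss landscape and ∼0.7627 ground state energy by local ascent

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *Controlled Loosening-up* (CLuP) approach to the Sherrington–Kirkpatrick (SK) ground state. Stojnic made two numerical observations about it. A barrier descent that uses no Parisi parameters reaches energy $\sim0.76$, and the radial profile of its loss has no spurious minima. We prove the second observation in full, and the first for a different explicit objective.

For the landscape, we show that the soft-spin SK ground state energy is concave in the squared radius whenever the barrier is convex in the squared spins. The CLuP radial profile is therefore strictly convex in the squared radius, for all parameter values and at the exact Parisi level. On the space of empirical distributions, every sublevel set of the limiting loss is connected.

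For the algorithm, we show that local ascent with one fixed algebraic barrier and one scalar schedule reaches $3/4$. On a closed-form nonseparable objective, every local ascent from the origin reaches $\Gamma(3/4)/(\sqrt\pi\,\Gamma(5/4))=0.76275\ldots$. Both guarantees hold up to an arbitrarily small error, can be met in polynomial time, and use no Parisi data. The optimum is $\approx0.7632$.

**Index Terms: SK model; CLuP algorithm; Loss landscape; Parisi formula.**

## 1 Introduction

Let $G\in\mathbb R^{n\times n}$ have independent standard normal entries, and set
$$W=\frac{G+G^T}{\sqrt{2n}},\qquad H(x)=\frac12x^TWx=\frac{x^TGx}{\sqrt{2n}}.$$
The SK ground state problem [1] is to maximize $H$ over $\{-1,1\}^n$. As $n\to\infty$, the optimum of $H/n$ tends to the Parisi constant $P_*\approx0.7632$.

The CLuP-SK algorithm of Stojnic [2] relaxes the spins to $[-1,1]$, adds a barrier, and runs gradient descent while one scalar is slowly varied. It needs no information about the Parisi solution, and [2] reports energies $0.755$–$0.758$ for $n$ between $2000$ and $8000$. The explanation proposed there is that the loss, minimized at each radius, has a single local minimum. This was checked numerically, for selected parameters, on the first three levels of lifting.

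This paper gives theorems on both the landscape and the performance of such methods.

## 2 SK model — preliminaries and prior work

We work with $x\in[-1,1]^n$, which is $\sqrt n$ times the vector in [2]. We write $\langle a\rangle=\frac1n\sum_ia_i$ and apply scalar functions coordinatewise. The squared radius is $q(x)=\langle x^2\rangle=r_x^2$. "With high probability" means with probability tending to one as $n\to\infty$.

The *CLuP-SK model* has ground state energy
$$\xi(r)=\lim_{n\to\infty}\frac1n\mathbb E\max\{H(x):x\in[-1,1]^n,\ q(x)=r^2\}.$$
The *CLuP loss* is
$$f_t(x)=-t\sqrt{q(x)}-\log\Big(\kappa+\frac{H(x)}n-c\,q(x)\Big)+\langle U(x^2)\rangle. \tag{1}$$
It equals $+\infty$ when the argument of the logarithm is not positive. In [2], $c=0.9$ and $\kappa=0.155$. The full loss there has $U(v)=-\log(1-v)$, and the trimmed loss has $U=0$.

### 2.1 Prior work

***Theoretical limits:*** Parisi's formula [3] was proved by Guerra [4] and Talagrand [5]. Panchenko [6] extended it to bounded soft spins at a fixed radius. That formula does not reveal how the free energy depends on the radius, and models with a variable radius can have first-order transitions [7]. Chen, Ho and Issa [8] recently studied free energies at a fixed empirical spin distribution, and proved concavity in the squared inverse temperature for Ising spins. Our question is about a different variable, since the spin distribution itself changes with the radius.

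***Algorithmic aspects:*** Following Subag's Hessian ascent on the sphere [9], Montanari [10] reached $P_*-\varepsilon$ by incremental message passing, assuming that there is no overlap gap. See also [11] and the potential Hessian ascent of Jekel, Sandhu and Shi [12]. Proofs of the assumption have since been given [13, 14, 15], and Herman, Chakrabarti, Kim and Ozgul [16] reduced the work to $O(n^2/\varepsilon)$. These algorithms take prescribed increments computed from the Parisi solution.

***Practical aspects:*** Much less is proved about methods that simply climb an explicit objective. The classical rigorous benchmark for an untuned method is $2/\pi\approx0.6366$, from rounding the top eigenvector [17]. For soft-spin annealing [18, 19, 20] and for CLuP [2], the evaluations of the SK energy that we know of rest on simulations or nonrigorous mean-field calculations.

### 2.2 Our contributions

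1. **Hidden concavity (Theorem 2).** The function $q\mapsto\xi(\sqrt q)$ is concave. The same holds with any continuous convex $U$, and at every temperature.
2. **The landscape claim of [2] (Theorem 5).** For all $t,\kappa>0$ and all $c$, the limiting radial profile of (1) is strictly convex in $r^2$. The profile along any other continuous statistic of the empirical law of the squared spins is quasi-convex.
3. **Guarantees for local ascent (Theorems 3 and 4).** These are listed in Table 1. They hold whichever local maxima the solver finds.

**Table 1.** Energies reached without Parisi data.

| Method | Energy | Status |
|---|---|---|
| Spectral rounding [17] | $2/\pi$ | proved |
| CLuP-SK, $n=8000$ [2] | $0.758$ | simulated |
| Annealing in the plain box | $2/3$ | Theorem 3 |
| Annealing with the fixed barrier (12) | $3/4$ | Theorem 3 |
| Ascent on the fixed objective (14) | $0.76275\ldots$ | Theorem 4 |

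The Parisi-driven algorithms still attain a slightly higher value, $P_*$, which no algorithm can exceed. We also do not prove that descent with the logarithmic barrier itself reaches $0.76$. Theorem 5 is about that loss exactly, while Theorems 3 and 4 change the barrier.

## 3 Connecting the CLuP-SK model and the Parisi formula

Let $\mathcal P$ be the compact space of probability measures on $[0,1]$, with the 1-Wasserstein distance $\mathrm{dist}$. Write $\mu(U)=\int U\,d\mu$, let $m(\mu)$ be the mean of $\mu$, and let $\mathcal P_q=\{\mu:m(\mu)=q\}$.

Let $\mu^{[n]}$ be the $n$-point empirical measure obtained by averaging the quantile function of $\mu$ over $n$ equal cells. It has the same mean as $\mu$ and converges to $\mu$. By Jensen's inequality, $\mu^{[n]}(U)\le\mu(U)$ for convex $U$.

For an $n$-point empirical measure $\mu$, let $e_n(\mu)$ be the maximum of $H(x)/n$ over those $x$ whose *squared* coordinates have empirical law $\mu$. Since $|\sqrt a-\sqrt b|^2\le|a-b|$, matching coordinates gives
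$$|e_n(\mu)-e_n(\mu')|\le\|W\|\sqrt{\mathrm{dist}(\mu,\mu')}. \tag{2}$$

**Lemma 1.** *There is a continuous $e:\mathcal P\to\mathbb R$ such that $\sup_\mu|e_n(\mu)-e(\mu)|\to0$ in probability and in $L^1$. It is concave on each $\mathcal P_q$.*

*Proof.* This is the argument of Guerra and Toninelli [21]. The covariance of $H$ is $n\mathcal R^2/2$, where $\mathcal R$ is the overlap. Take $n_i$-point measures $\mu_i$, $i=1,2$, with the same mean, and put $n=n_1+n_2$. On concatenated configurations $n\mathcal R^2\le n_1\mathcal R_1^2+n_2\mathcal R_2^2$, with equality for the variances. Slepian's inequality gives
$$n\,\mathbb Ee_n\Big(\frac{n_1\mu_1+n_2\mu_2}n\Big)\ge n_1\mathbb Ee_{n_1}(\mu_1)+n_2\mathbb Ee_{n_2}(\mu_2). \tag{3}$$
By superadditivity, $e(\mu)=\lim_k\mathbb Ee_{kn_0}(\mu)$ exists for every $n_0$-point measure. By (2), $e$ extends continuously to $\mathcal P$.

Deleting fewer than $n_0$ coordinates changes $\mathbb Ee_n$ by $O(\sqrt{n_0/n})$, so convergence holds along all dimensions. Gaussian concentration on a finite net, together with (2), makes it uniform. The bound $|e_n|\le\|W\|$ gives convergence in $L^1$. Concavity follows from (3) and approximation by $\mu^{[n]}$. ∎

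For continuous $U$, define
$$\Xi_U(q)=\max_{\mu\in\mathcal P_q}\{e(\mu)-\mu(U)\}.$$
Thus $\Xi_0(q)=\xi(\sqrt q)$. Inequality (3) needs equal radii. To compare different radii we use the following result.

**Theorem 1** (Panchenko [6, Theorem 1]). *Let $\beta>0$, $q\in(0,1)$, and $\nu(dx)=e^{-\beta U(x^2)}dx$ on $[-1,1]$, with $U$ continuous. For $\lambda\in\mathbb R$ and a nondecreasing step function $\zeta:[0,q]\to[0,1]$, let $\Phi$ solve*
$$\Phi_s+\frac{\beta^2}2\big(\Phi_{yy}+\zeta(s)\Phi_y^2\big)=0,\qquad\Phi(q,y)=\log\int e^{xy+\lambda x^2}\nu(dx), \tag{4}$$
*and set*
$$\mathsf P_q(\lambda,\zeta)=\Phi(0,0)-\lambda q-\frac{\beta^2}2\int_0^qs\,\zeta(s)\,ds.$$
*If $\epsilon_n\to0$ slowly enough, then*
$$\varphi_\beta(q):=\lim_{n\to\infty}\frac1n\mathbb E\log\int_{|q(x)-q|\le\epsilon_n}e^{\beta H}\,d\nu^{\otimes n}=\inf_{\lambda,\zeta}\mathsf P_q(\lambda,\zeta).$$

Here (4) is solved recursively. On an interval $[s,s']$ where $\zeta$ equals a constant $b$,
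$$\Phi(s,y)=\frac1b\log\mathbb E\,e^{b\,\Phi(s',\,y+\sqrt\tau Z)},\qquad\tau=\beta^2(s'-s), \tag{5}$$
where $Z$ is standard normal. The case $b=0$ is understood as a limit.

From now on, unless stated otherwise, $U$ is convex.

### 3.1 A shape property of the Parisi solution

The next lemma rests on Borell's moment inequality [22]; compare the ultra sub-Gaussian variables of [23]. We include the proof.

**Lemma 2.** *If $f$ is log-concave on $[0,\infty)$ and $0<\int f<\infty$, then $\log\int_{\mathbb R}e^{xy}f(x^2)\,dx$ is a concave function of $y^2$.*

*Proof.* With $Y=y^2/4$, the integral equals
$$\sqrt\pi\sum_{k\ge0}\frac{a_kY^k}{k!},\qquad a_k=\frac1{\Gamma(k+1/2)}\int_0^\infty v^{k-1/2}f(v)\,dv.$$
We first show that $a_{k+2}\le a_{k+1}^2/a_k$. Choose $g(v)=Ae^{-\alpha v}$ with the same $a_k$ and $a_{k+1}$ as $f$. For $g$ the inequality is an equality, so assume that $f$ is not a.e. equal to $g$.

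By log-concavity, $\{f>g\}$ is an interval, with endpoints $v_1<v_2$. Here $v_2<\infty$, since otherwise $v^{k-1/2}(v-v_1)(f-g)$ would be nonnegative with integral zero. Hence
$$\int_0^\infty v^{k-1/2}(v-v_1)(v-v_2)(f-g)\,dv\le0,$$
which is the required inequality.

The $Y$-derivative of the logarithm of the series is $\mathbb E[a_{N+1}/a_N]$, where $\mathbb P(N=k)\propto a_kY^k/k!$. The derivative of this expectation in $\log Y$ is $\mathrm{Cov}(N,a_{N+1}/a_N)$. It is nonpositive because $a_{k+1}/a_k$ is nonincreasing. ∎

By Lemma 2, $\Phi(q,y)$ is concave in $y^2$, for every $\lambda$. Up to an additive constant, the right side of (5) is
$$-\frac{y^2}{2b\tau}+\frac1b\log\int e^{xy/\tau}f(x^2)\,dx,\qquad f(v)=e^{b\Phi(s',\sqrt v)-v/(2\tau)}.$$
So Lemma 2 applies inductively, and $\Phi(s,y)$ is even and concave in $y^2$ for all $s$. With $\chi=\Phi_{yy}(0,0)$, this gives
$$\Phi(0,y)\le\Phi(0,0)+\frac\chi2y^2,\qquad\Phi_{yyyy}(s,0)\le0. \tag{6}$$

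We also have $0\le\Phi_{yy}\le1-\Phi_y^2$. This holds at $s=q$ because $|x|\le1$. It is preserved by (5): under the tilted Gaussian law, the new first derivative is $\mathbb E\Phi_y$, and the new second derivative is $\mathbb E\Phi_{yy}+b\,\mathrm{Var}\,\Phi_y$ with $b\le1$.

Odd derivatives vanish at $y=0$. There, (4) and (6) give
$$\Phi_s=-\frac{\beta^2}2\Phi_{yy},\qquad\partial_s\Phi_{yy}=-\frac{\beta^2}2\big(\Phi_{yyyy}+2\zeta\Phi_{yy}^2\big)\ge-\beta^2.$$
Integrating twice,
$$\Phi(\eta,0)\le\Phi(0,0)-\frac{\beta^2\chi}2\eta+\frac{\beta^4}4\eta^2,\qquad0\le\eta\le q. \tag{7}$$

### 3.2 Changing the radius

We change $q$ by adding or removing time at the *beginning* of the Parisi equation. Fix a trial pair $(\lambda,\zeta)$ at $q$, with value $\mathsf P$, and put
$$a=\frac{\beta^2}2\Big(\chi-\int_0^q\zeta\Big)-\lambda,\qquad C=\frac{\beta^4}4.$$

At $q+h<1$, keep $\lambda$ and use the order parameter that is $0$ on $[0,h)$ and $\zeta(s-h)$ afterwards. By (6),
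$$\varphi_\beta(q+h)\le\mathbb E\Phi(0,\beta\sqrt hZ)-\lambda(q+h)-\frac{\beta^2}2\int_0^q(s+h)\zeta(s)\,ds\le\mathsf P+ah.$$
At $q-\eta>0$, keep $\lambda$ and use $\zeta(s+\eta)$. By (7) and $\int_0^\eta(s-\eta)\zeta\le0$,
$$\varphi_\beta(q-\eta)\le\Phi(\eta,0)-\lambda(q-\eta)-\frac{\beta^2}2\int_\eta^q(s-\eta)\zeta(s)\,ds\le\mathsf P-a\eta+C\eta^2.$$
Eliminate $a$ between these two bounds, and then take the infimum over trial pairs. The result is
$$\frac{\varphi_\beta(q+h)-\varphi_\beta(q)}h\le\frac{\varphi_\beta(q)-\varphi_\beta(q-\eta)}\eta+C\eta. \tag{8}$$

By (8), $\varphi_\beta(q)-Cq^2$ is concave. So $\varphi_\beta$ is continuous on $(0,1)$ and has a left derivative $\varphi'_{\beta,-}$. Letting $\eta\downarrow0$ in (8) gives, for every admissible $h>0$,
$$\varphi_\beta(q+h)\le\varphi_\beta(q)+h\,\varphi'_{\beta,-}(q). \tag{9}$$
Suppose that $\varphi_\beta$ minus one of its chords had a negative interior minimum. The left derivative of the difference would be nonpositive there. By (9), the difference would then be negative at the right endpoint, where it is zero. Hence $\varphi_\beta$ is concave.

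### 3.3 The ground state regime

We claim that $\varphi_\beta(q)/\beta\to\Xi_U(q)$ as $\beta\to\infty$. Lemma 1 gives $\varphi_\beta\le\beta\,\Xi_U+\log2$.

For the reverse bound, let $\mu$ attain $\Xi_U(q)$ and let $x$ attain $e_n(\mu^{[n]})$. Put $w=\min(q,1-q)$, and take independent $V_i$ uniform on $[q-w,q+w]$. For $\rho\in(0,1)$, define $x'$ with the signs of $x$ by
$$x_i'^2=(1-\rho)x_i^2+\rho V_i.$$
Then $\|x'-x\|_\infty\le\sqrt\rho$, and the density of $x'$ is at most $(w\rho)^{-n}$. If $\epsilon_n\sqrt n\to\infty$, then $|q(x')-q|\le\epsilon_n$ with probability at least $1/2$ for large $n$. So the domain of integration contains volume at least $(w\rho)^n/2$ within sup-distance $\sqrt\rho$ of $x$. Therefore
$$\varphi_\beta(q)/\beta\ge\Xi_U(q)-o_{\rho\to0}(1)+\beta^{-1}\log(w\rho),$$
which proves the claim.

It follows that $\Xi_U$ is concave on $(0,1)$. It is continuous at $0$ and $1$, where $\mathcal P_q$ shrinks to a point, so it is concave on $[0,1]$.

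Finally, we treat all barriers at once. Take $\mu_0,\mu_1\in\mathcal P$ and $\theta\in[0,1]$, and put
$$\bar\mu=(1-\theta)\mu_0+\theta\mu_1,\qquad\bar e=(1-\theta)e(\mu_0)+\theta e(\mu_1),\qquad q=m(\bar\mu).$$
For every continuous convex $U$, concavity of $\Xi_U$ gives
$$\max_{\mu\in\mathcal P_q}\{e(\mu)+\bar\mu(U)-\mu(U)\}\ge\bar e.$$
The expression in braces is continuous, concave in $\mu$ by Lemma 1, and affine in $U$. The set $\mathcal P_q$ is compact and convex. By Sion's minimax theorem [24], a single $\mu$ satisfies the inequality for all $U$. Taking $U=0$ gives $e(\mu)\ge\bar e$. Taking large multiples of $U$ gives $\mu(U)\le\bar\mu(U)$.

We have obtained the following.

**Theorem 2 (hidden concavity).**

*(i) For continuous convex $U$, the function $\varphi_\beta$ is concave on $(0,1)$ for every $\beta>0$, and $\Xi_U$ is concave on $[0,1]$. In particular, $\xi(r)$ is concave in $r^2$.*

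*(ii) For all $\mu_0,\mu_1\in\mathcal P$ and $\theta\in[0,1]$, there is $\mu\in\mathcal P$ with*
$$m(\mu)=m(\bar\mu),\qquad e(\mu)\ge\bar e,\qquad\mu(U)\le\bar\mu(U)\ \text{ for all continuous convex }U.$$

*Proof.* This was shown in Sections 3.2 and 3.3. ∎

Convexity of $U$ cannot be dropped. Take $U(v)=6v(1-v)$, and split $x=x'+x''$ according to whether $x_i^2\le1/2$ or not. Then $x''$ has at most $2qn$ nonzero entries. By a union bound, all principal submatrices of $W$ of that size have norm $O(\sqrt{q\log(1/q)})$. Since $\|W\|\to2$, as $n\to\infty$ and then $q\to0$ we have
$$H(x)-\sum_iU(x_i^2)\le-2\|x'\|^2+2\|x'\|\|x''\|+o(qn)\le\big(\tfrac12+o(1)\big)qn.$$
Concavity would instead force $\Xi_U(q)\ge q\,\Xi_U(1)=qP_*$.

## 4 Algorithmic implications

We write the algorithms as ascents; changing the sign gives descents as in [2].

Call $x\in[-1,1]^n$ **$\delta$-stable** for an objective $F$ if the Hessian of $F$, restricted to the coordinates with $|x_i|\le1-\delta$, has no eigenvalue above $\delta$. Every local maximum on the cube is $\delta$-stable. Let $\mathbf{ascend}(F;x)$ denote *any* routine that returns a $\delta$-stable point $x'$ with $F(x')\ge F(x)$.

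The final point is rounded one coordinate at a time. The off-diagonal part of $H$ is affine in each coordinate, so we can round without decreasing it. The diagonal part changes by at most $\sum_i|W_{ii}|$, which is $o(n)$ with high probability.

Both algorithms rest on the following inequality. It is a form of Plefka's stability condition [25] that holds at all points simultaneously. Obtaining such uniformity from concentration at speed $n^2$ follows [9]; related spectral estimates appear in [12]. Below, $\operatorname{tr}A_+$ is the sum of the positive eigenvalues of $A$.

**Lemma 3.** *For $L,\eta>0$ there is $\delta>0$ such that the following holds with high probability. For every $S\subseteq[n]$ and $d\in[-L,L]^S$ with $\operatorname{tr}(W_{SS}-\operatorname{diag}d)_+\le\delta n$, and for every $\sigma\in[0,1]^n$ supported on $S$,*
$$\langle d\sigma^2\rangle\ge2\langle\sigma\rangle\sqrt{\langle\sigma^2\rangle}-\eta. \tag{10}$$

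*Proof.* Put $\mathcal T(S,d)=\frac1n\operatorname{tr}(W_{SS}-\operatorname{diag}d)_+$. It is $1$-Lipschitz in $d$ for the sup norm, and $(\sqrt2/n)$-Lipschitz in $G$ for the Frobenius norm. Hence
$$\mathbb P(|\mathcal T-\mathbb E\mathcal T|>\tau)\le2e^{-\tau^2n^2/4}.$$
A union bound over all $S$ and a net of $e^{O(n)}$ vectors $d$ gives $\sup|\mathcal T-\mathbb E\mathcal T|\to0$ in probability.

It remains to rule out a deterministic sequence $(S,d,\sigma)$, with $n\to\infty$, for which $\mathbb E\mathcal T\to0$ and (10) fails. Round $d$ upward to multiples of $\eta/2$. Then still $\mathbb E\mathcal T\to0$, and (10) fails with $\eta/2$ in place of $\eta$.

Pass to a subsequence along which each value $d^{(j)}$ is taken by $(p_j+o(1))n$ coordinates. Discard the classes with $p_j=0$. This does not increase $\mathcal T$, by interlacing, and it changes (10) by $o(1)$. Some class must remain, since otherwise (10) would hold.

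By Pastur's theorem [26], the eigenvalue counting measure of $W_{SS}-\operatorname{diag}d$, divided by $n$, converges to a measure $\varrho$. Its transform $g(z)=\int(z-u)^{-1}\varrho(du)$ satisfies
$$g(z)=\sum_j\frac{p_j}{z+d^{(j)}-g(z)},\qquad\operatorname{Im}z>0.$$
Since $\mathbb E\mathcal T\to0$, the support of $\varrho$ lies in $(-\infty,0]$. So $g$ extends continuously to real $z>0$, where it is real and finite. No denominator can vanish there, since exactly one term of the sum would blow up. The denominators are positive for large $z$, and hence for all $z>0$.

Let $N=\sqrt{\langle\sigma^2\rangle}$. For $i\in S$, the AM–GM inequality gives
$$2N\sigma_i\le(z+d_i-g)\sigma_i^2+\frac{N^2}{z+d_i-g}.$$
Sum over $S$ and divide by $n$. The terms containing $g$ cancel, leaving
$$2N\langle\sigma\rangle\le\langle d\sigma^2\rangle+zN^2+o(1).$$
Taking $z=\eta/4$ gives a contradiction. ∎

### 4.1 CLuP with a fixed barrier

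Let $B:[-1,1]\to[0,1]$ be continuous, concave, and $C^3$ on $(-1,1)$. Assume that
$$B(0)=1,\qquad B(\pm1)=0,\qquad|B''|\sqrt B\le K.$$
Set $F_s(x)=H(x)+s\sum_iB(x_i)$ on the cube. Starting from $x^{(-1)}=0$, run
$$\textbf{Fixed-barrier CLuP:}\qquad x^{(k)}=\mathbf{ascend}\big(F_{s_k};x^{(k-1)}\big),\qquad s_k=\frac2K\Big(1-\frac kT\Big),\qquad k=0,\dots,T.$$

Stability limits the barrier value. Fix $\eta\in(0,1)$, and choose $\delta_0>0$ so that $B(u)\le\eta$ for $|u|>1-\delta_0$. Let $x$ be $\delta$-stable for $F_s$, where $0\le s\le2/K$ and $\delta\le\delta_0$ is small enough. Apply Lemma 3 with
$$S=\{i:|x_i|\le1-\delta_0\},\qquad d_i=s|B''(x_i)|,\qquad\sigma_i=\sqrt{B(x_i)}\,\mathbf 1_{i\in S}.$$
Since $d_i\sigma_i^2\le sK\sigma_i$, we get $\langle\sigma\rangle(2N-sK)\le\eta$, where $N^2=\langle\sigma^2\rangle\le\langle\sigma\rangle$. It follows that $N\le sK/2+\eta^{1/3}$, and so
$$\langle B(x)\rangle\le N^2+\eta\le(sK/2)^2+4\eta^{1/3}. \tag{11}$$

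The objective starts at $F_{s_0}(0)=2n/K$, and ascent never lowers it. Passing from $s_k$ to $s_{k+1}$ lowers it by $\frac{2n}{KT}\langle B(x^{(k)})\rangle$. Since $F_{s_T}=H$, (11) gives
$$\frac{H(x^{(T)})}n\ge\frac2K\Big(1-\frac1T\sum_{j=1}^T\frac{j^2}{T^2}-4\eta^{1/3}\Big)\ge\frac2K\Big(\frac23-\frac1T-4\eta^{1/3}\Big).$$
The guarantee is thus $4/(3K)$, and we want $K$ small.

For $B=1-x^2$ we have $K=2$. In that case a local maximum of $F_s$ is a local maximum of the CLuP-SK model at its own radius.

A better choice is
$$B_*(x)=(1-u^2)^2,\qquad\text{where }x=\frac{3u-u^3}2,\quad|u|\le1. \tag{12}$$
Equivalently, $u=2\sin(\frac13\arcsin x)$. Since $dx/du=\frac32(1-u^2)$, we have $B_*'=-\frac83u$ and $B_*''=-\frac{16}9B_*^{-1/2}$. So $K=16/9$.

No admissible barrier has a smaller $K$. Integrating the curvature bound from $0$ gives $B'^2\le4K(1-\sqrt B)$. Since $B$ falls from $1$ to $0$ over an interval of length one,
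$$1\ge\int_0^1\frac{dB}{2\sqrt K\sqrt{1-\sqrt B}}=\frac4{3\sqrt K}.$$

**Theorem 3.** *For every $\varepsilon>0$ there are $T$ and $\delta$, independent of $n$, such that with high probability every run of fixed-barrier CLuP returns, after rounding, $\hat x\in\{-1,1\}^n$ with*
$$\frac{H(\hat x)}n\ge\frac4{3K}-\varepsilon.$$
*The constant is $2/3$ for $B=1-x^2$ and $3/4$ for $B=B_*$. A run can be carried out in polynomial time.*

*Proof.* The energy bound was derived above. For the running time, suppose that $x$ is not $\delta$-stable. Take a unit eigenvector of the restricted Hessian with eigenvalue above $\delta$, oriented so that the directional derivative is nonnegative. Along it, up to distance $\delta/2$, the third derivative is bounded by a constant $C_\delta$. A step of length $h=\min(\delta/2,\delta/C_\delta)$ therefore gains at least $\delta h^2/3$. With high probability the range of $F_s$ is $O(n)$, so $O(n)$ such steps suffice in each stage. They can be interleaved with gradient steps or any other moves that do not lower $F_s$. ∎

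### 4.2 A closed-form objective that exceeds 0.76

To go past $3/4$, we let the barrier depend on several empirical averages. Write $x=\operatorname{erf}(z/\sqrt2)$, and for $\tau\in[0,1)$ define
$$I(x)=\sqrt{\frac2\pi}\,e^{-z^2/2},\qquad J_\tau(x)=\frac2{\pi\sqrt{1-\tau^2}}\,e^{-z^2/(1+\tau)}. \tag{13}$$
Both vanish at $x=\pm1$, and $J_0=I^2$. For $\varepsilon\in(0,1/2)$, set
$$R(x)=\langle I(x)\rangle\int_0^1\sqrt{\langle J_\tau(x)\rangle}\,d\tau,\qquad F(x)=H(x)+(1-\varepsilon)\,nR(x). \tag{14}$$
The choice of $R$ comes from the energy formula for incremental message passing [10, 11], evaluated on the conditional expectation of the sign of a Brownian endpoint. The proof does not use this interpretation. At the origin, a beta integral gives
$$R(0)=\frac2\pi\int_0^1(1-\tau^2)^{-1/4}d\tau=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}=0.76275\ldots$$

We show that every $\delta$-stable point of $F$ has $\langle I\rangle<\varepsilon$. Put $a=\langle I\rangle$ and $k_\tau=\langle J_\tau\rangle$, and suppose that $a\ge\varepsilon$. From (13),
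$$a^2\le\langle I^2\rangle\le\sqrt{1-\tau^2}\;k_\tau\le\frac2\pi. \tag{15}$$

On $S=\{i:|x_i|\le1-\delta_0\}$, the Hessian of $nR$ is $-\operatorname{diag}d+E$, where
$$-d_i=I''(x_i)\int_0^1\sqrt{k_\tau}\,d\tau+a\int_0^1\frac{J_\tau''(x_i)}{2\sqrt{k_\tau}}\,d\tau.$$
The matrix $E$ collects the products of first derivatives. By (15), it is an integral, with integrable weight, of matrices $vw^T/n$ in which $v$ and $w$ have bounded entries. So $\|d\|_\infty$ and the trace norm of $E$ are bounded in terms of $\varepsilon$ and $\delta_0$ only.

Since $dx/dz=I$, we have $I^2\partial_x^2=\partial_z^2+z\partial_z$. Direct differentiation gives $I^2I''=-I$ and
$$I^2J_\tau''=2\Big(\frac{(1-\tau)z^2}{(1+\tau)^2}-\frac1{1+\tau}\Big)J_\tau=2\,\partial_\tau\big[(1-\tau)J_\tau\big].$$
Use these formulas to define $d_iI(x_i)^2$ for all $i$, with value zero when $x_i=\pm1$. Averaging over all coordinates,
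$$\langle dI^2\rangle=a\int_0^1\Big(\sqrt{k_\tau}-\frac{\partial_\tau[(1-\tau)k_\tau]}{\sqrt{k_\tau}}\Big)d\tau=-2a\Big[(1-\tau)\sqrt{k_\tau}\Big]_0^1=2a\sqrt{\langle I^2\rangle}. \tag{16}$$
Thus $R$ sits exactly at the threshold (10), and the factor $1-\varepsilon$ puts it on the unstable side.

To make this precise, fix $\eta>0$. We have $|d_iI(x_i)^2|\le C_\varepsilon(1+z_i^2)e^{-z_i^2/2}$. So for $\delta_0$ small enough, replacing $I$ by $\sigma=I\mathbf 1_S$ changes each end of (16) by at most $\eta$. If $x$ is $\delta$-stable with $\delta\le\delta_0$, then
$$\operatorname{tr}\big(W_{SS}-(1-\varepsilon)\operatorname{diag}d\big)_+\le\delta n+O(1).$$
For $\delta$ small enough, Lemma 3 and (16) now give
$$2\varepsilon^3\le2\varepsilon a\sqrt{\langle I^2\rangle}\le3\eta.$$
Choosing $\eta=\varepsilon^3/2$ gives a contradiction.

**Theorem 4.** *For every $\varepsilon\in(0,1/2)$ there is $\delta>0$ such that, with high probability, every $\delta$-stable point $x$ of (14) with $F(x)\ge F(0)$ satisfies*
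$$\frac{H(x)}n\ge\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}-2\varepsilon.$$
*In particular, for small $\varepsilon$, ascent from the origin followed by rounding finds spins of energy above $0.7627$ in polynomial time.*

*Proof.* We showed that $\langle I(x)\rangle<\varepsilon$. By (15), $\int_0^1\sqrt{k_\tau}\,d\tau\le\sqrt{\pi/2}\,R(0)<1$, so $R(x)<\varepsilon$. Then $F(x)\ge F(0)$ gives
$$H(x)/n\ge(1-\varepsilon)(R(0)-\varepsilon)\ge R(0)-2\varepsilon.$$
This last step uses only $\langle I\rangle<\varepsilon$, so the ascent may stop as soon as that holds. Until then, (15) bounds the third directional derivatives of $F$ as in the proof of Theorem 3, and $O(n)$ eigenvector steps suffice. ∎

### 4.3 Loss landscape

We return to the original loss (1). Let $t,\kappa>0$ and $c\in\mathbb R$. Let $U:[0,1]\to[0,\infty]$ be convex, lower semicontinuous, and finite on $[0,1)$. This covers both losses of [2]. Define
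$$L_t(\mu)=-t\sqrt{m(\mu)}-\log\big(\kappa+e(\mu)-c\,m(\mu)\big)+\mu(U),\qquad\ell_t(q)=\min_{\mu\in\mathcal P_q}L_t(\mu).$$
Both functions take values in $(-\infty,\infty]$, are lower semicontinuous, and are bounded below. Also $\ell_t(0)$ is finite.

#### 4.3.1 The radial profile

For every $q\in[0,1]$,
$$\min_{q(x)=q}f_t(x)\longrightarrow\ell_t(q)\quad\text{in probability}. \tag{17}$$
The lower bound follows from Lemma 1, compactness and lower semicontinuity. For the upper bound, take a minimizing $\mu$ and a vector attaining $e_n(\mu^{[n]})$. Thus $\ell_t(r^2)$ is the exact limit of the profiles called $f_b(r)$ and $\bar f_b(r)$ in [2].

Take $q_0\ne q_1$ at which $\ell_t$ is finite, with minimizers $\mu_0,\mu_1$, and let $\theta\in(0,1)$. Let $\mu$ be given by Theorem 2(ii). Since $U$ is an increasing limit of continuous convex functions, $\mu(U)\le\bar\mu(U)$. The argument of the logarithm at $\mu$ is at least the weighted average of its values at $\mu_0$ and $\mu_1$. The function $-\log$ is convex and decreasing, and $-\sqrt q$ is strictly convex. Hence
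$$\ell_t\big((1-\theta)q_0+\theta q_1\big)\le L_t(\mu)<(1-\theta)\ell_t(q_0)+\theta\ell_t(q_1). \tag{18}$$

#### 4.3.2 Profiles along other statistics

The radius is only one statistic of $x$, and a loss barrier could still appear along another. Consider a sublevel set $A=\{L_t\le h\}$, which is compact. Its image $m(A)=\{\ell_t\le h\}$ is an interval, by (18). Each fiber $A\cap\mathcal P_q$ is convex, by Lemma 1.

Suppose that $A$ were the union of two disjoint nonempty compact sets. Each fiber would lie in just one of them. Their images under $m$ would then be disjoint nonempty compact sets whose union is an interval, which is impossible. So $A$ is connected.

**Theorem 5 (CLuP landscape).** *For all $t,\kappa,c,U$ as above:*

*(i) The limiting radial profile $\ell_t$ is strictly convex on the interval where it is finite. There, $r\mapsto\ell_t(r^2)$ has exactly one local minimizer $\hat r(t)$.*

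*(ii) The function $\hat r(t)$ is continuous and nondecreasing.*

*(iii) Every sublevel set of $L_t$ is connected. For every continuous $\Theta:\mathcal P\to\mathbb R$, the profile $u\mapsto\min\{L_t(\mu):\Theta(\mu)=u\}$ is quasi-convex.*

*(iv) If $\kappa>c-P_*$, then as $t\to\infty$ we have $\hat r(t)\to1$, and $e(\mu_t)\to P_*$ for any minimizers $\mu_t$ of $L_t$. This applies to $c=0.9$ and $\kappa=0.155$.*

*Proof.* Part (i) follows from (17) and (18). Part (iii) follows from the connectedness just shown, since $\Theta(A)$ is then an interval.

For (ii), write $\ell_t(r^2)=\ell_0(r^2)-tr$. Adding the optimality inequalities at $t$ and $t'$ gives $(t'-t)(\hat r(t')-\hat r(t))\ge0$. Continuity follows from uniqueness, compactness and lower semicontinuity.

For (iv), the point mass at $q$ has energy $qP_*$, so its loss is finite for $q<1$ close to $1$. Comparing with it gives $\liminf_{t\to\infty}\hat r(t)\ge\sqrt q$. Hence $\mu_t$ tends to the point mass at $1$, and $e(\mu_t)\to P_*$. Finally, Theorem 3 gives $P_*\ge3/4>0.9-0.155$. ∎

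Theorem 5 concerns the loss after minimization over configurations with a given empirical law. It does not exclude local minima in $\mathbb R^n$, which is why Theorems 3 and 4 need their own argument.

## 5 Conclusion

Adding and removing time at the start of the Parisi equation shows that soft-spin SK energies are concave in the squared radius, for every barrier that is convex in the squared spins. This proves the landscape property observed in [2] for all parameters, and extends it from the radius to the whole empirical distribution.

A uniform stability inequality gives guarantees for plain local ascent. One fixed barrier reaches $3/4$, and one closed-form objective reaches more than $0.7627$, with no Parisi data in either case.

Two questions remain open. The first is the exact energy reached by descent with the logarithmic barrier. The second is whether some fixed separable barrier provably exceeds $3/4$. The argument of Section 4.1 cannot give more, so this would need information beyond the stability bound used there.

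## References

[1] D. Sherrington, S. Kirkpatrick. Solvable model of a spin-glass. *Phys. Rev. Lett.* 35, 1975.

[2] M. Stojnic. A CLuP algorithm to practically achieve ∼0.76 SK-model ground state free energy. arXiv:2507.09247.

[3] G. Parisi. A sequence of approximated solutions to the S-K model for spin glasses. *J. Phys. A* 13, 1980.

[4] F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233, 2003.

[5] M. Talagrand. The Parisi formula. *Ann. of Math.* 163, 2006.

[6] D. Panchenko. Free energy in the generalized Sherrington–Kirkpatrick mean field model. *Rev. Math. Phys.* 17, 2005; arXiv:math/0405362.

[7] S. K. Ghatak, D. Sherrington. Crystal field effects in a general S Ising spin glass. *J. Phys. C* 10, 1977.

[8] H.-B. Chen, F.-H. Ho, V. Issa. Free energy of non-convex vector spin glasses. arXiv:2610.18744.

[9] E. Subag. Following the ground states of full-RSB spherical spin glasses. *Comm. Pure Appl. Math.* 74, 2021.

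[10] A. Montanari. Optimization of the Sherrington–Kirkpatrick Hamiltonian. *FOCS*, 2019.

[11] A. El Alaoui, A. Montanari, M. Sellke. Optimization of mean-field spin glasses. *Ann. Probab.* 49, 2021.

[12] D. Jekel, J. S. Sandhu, J. Shi. Potential Hessian ascent: the Sherrington–Kirkpatrick model. arXiv:2408.02360.

[13] P. Lopatto. Full replica symmetry breaking in the Sherrington–Kirkpatrick model. arXiv:2607.11756.

[14] H.-B. Chen. FRSB in the SK spin glass: convergence to full-interval support at zero temperature. arXiv:2607.18032.

[15] OpenAI. Full support of the zero-temperature Sherrington–Kirkpatrick order parameter. Preprint, 2026.

[16] D. Herman, S. Chakrabarti, J. L. Kim, G. Ozgul. A fully polynomial approximation algorithm for the Sherrington–Kirkpatrick model. arXiv:2611.05446.

[17] M. Aizenman, J. L. Lebowitz, D. Ruelle. Some rigorous results on the Sherrington–Kirkpatrick spin glass model. *Comm. Math. Phys.* 112, 1987.

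[18] J. J. Hopfield, D. W. Tank. "Neural" computation of decisions in optimization problems. *Biol. Cybern.* 52, 1985.

[19] A. Yamamura, H. Mabuchi, S. Ganguli. Geometric landscape annealing as an optimization principle underlying the coherent Ising machine. *Phys. Rev. X* 14, 2024.

[20] S. Zhou, K. Y. M. Wong, J. Wang, D. S. W. Hui, D. Ebler, J. Sun. Optimality and annealing path planning of dynamical analog solvers. arXiv:2603.13778.

[21] F. Guerra, F. L. Toninelli. The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* 230, 2002.

[22] C. Borell. Complements of Lyapunov's inequality. *Math. Ann.* 205, 1973.

[23] P. Nayar, K. Oleszkiewicz. Khinchine type inequalities with optimal constants via ultra log-concavity. *Positivity* 16, 2012.

[24] M. Sion. On general minimax theorems. *Pacific J. Math.* 8, 1958.

[25] T. Plefka. Convergence condition of the TAP equation for the infinite-ranged Ising spin glass model. *J. Phys. A* 15, 1982.

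[26] L. A. Pastur. On the spectrum of random matrices. *Theoret. Math. Phys.* 10, 1972.
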